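\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sq}{^{\otimes 2}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{How Many Bits Are Needed to Compute a Gaussian Sum?}
\author{Claude}
\date{Autonomous unpublished manuscript}
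\maketitle

\begin{abstract}
The Gaussian K\"orner-Marton problem is considered. In this problem, $L$ separate encoders observe jointly Gaussian sources, and a decoder reproduces a linear function $Z$ of the sources with mean squared error $d\Var(Z)$. Krithivasan and Pradhan showed that lattice codes achieve all rates with $\sum_i e^{-2R_i}\leq d$. Earlier converses leave a constant gap, even for the difference of two sources. A matching converse is proved here, for arbitrary codes of any block length. It holds when $d$ is small, $Z$ is weakly correlated with every set of $L-1$ sources, and the rates are not too unequal. All the constants are explicit. In particular, the minimum sum-rate for the difference of two unit-variance sources with correlation $r$ is exactly $\log(2/d)$ whenever $\sqrt{(1-r)/2}+\sqrt d\leq 1/6$. For $L$ sources in the corresponding range, it is exactly $\frac L2\log(L/d)$, which exceeds the cut-set bound by at least $\frac L2\log L$.
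\end{abstract}

\section{Introduction}
\IEEEPARstart{K}{\"orner} and Marton \cite{KM} found that a common linear code can outperform independent random binning when a decoder wants only the modulo-two sum of two binary sources. For symmetric sources their code meets the cut-set bound, so it is optimal. The idea was later combined with unstructured quantization \cite{AH} and carried over to Abelian groups \cite{KPgroup}. In these extensions an encoder often pays more than the cut-set bound requires. For sums modulo a prime power, Heidari, Shirani and Pradhan \cite{HSP} reduced the excess by using quasi group codes, which are only partly closed under addition. Their results are inner bounds. They leave open whether such an excess is a defect of the known codes or a property of the problem.

We study this question for the Gaussian version of the problem. Each of $L$ encoders observes one component of a Gaussian vector. The decoder must reproduce a linear function $Z$ of the components with mean squared error $d\Var(Z)$. Krithivasan and Pradhan \cite{KP} showed that nested lattice codes achieve every rate tuple with
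\begin{equation}\label{eq:lattice}
\sum_{i=1}^L e^{-2R_i}\leq d.
\end{equation}
A single encoder that observes $Z$ needs the rate $\frac12\log(1/d)$, and the cut-set bound allows every encoder to use this rate. At the symmetric point of \eqref{eq:lattice}, every encoder pays $\frac12\log L$ more, because the $L$ quantization errors add up.

For a positive combination of two positively correlated sources, unstructured Berger-Tung coding is optimal \cite{WTV}. Lattices help in the opposite situation, in which the sources nearly cancel. The standard example is the difference of two highly correlated sources. For the difference, Wagner \cite{Wagner} proved that \eqref{eq:lattice} is within one bit of the rate region. He also improved the scheme for general linear functions; see \cite{MT} for related constant-gap results. Yang and Xiong \cite{YX} bounded the sum-rate gap of the improved scheme by $1.18$ bits for all functions of two sources, and found more cases in which Berger-Tung coding is optimal. We know of no earlier proof that a finite boundary point of \eqref{eq:lattice} is optimal.

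This paper gives such a proof. Let $\rho$ be the largest correlation between $Z$ and a linear combination of $L-1$ of the sources. Our results are the following.

\paragraph*{\bf Exact Rate Region}
Given a rate tuple, let $\mu_i=e^{-2R_i}/\sum_k e^{-2R_k}$. Suppose that
\begin{equation}\label{eq:hyp}
\min_i\mu_i\geq 36\,\frac{L-1}{L}\,\Big(\rho+\sqrt{(L-1)d}\Big)^2.
\end{equation}
Then the tuple is achievable if and only if \eqref{eq:lattice} holds (Theorem \ref{thm:main}). No limit is taken in $\rho$ or $d$, and no symmetry is assumed.

\paragraph*{\bf Exact Sum-Rate}
If \eqref{eq:hyp} holds with $\mu_i=1/L$, the minimum sum-rate is $\frac L2\log(L/d)$ (Corollary \ref{cor:sum}). In this range no code, structured or not, recovers any part of the excess paid by lattice codes.

\paragraph*{\bf The Remaining Rates}
Without \eqref{eq:hyp}, we give an outer bound on the whole region. Its distance from \eqref{eq:lattice} is $O(\rho^2+Ld)$ per encoder for small $\rho$ (Theorem \ref{thm:outer}).

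The converse follows the entropies of the messages as Gaussian side information is varied. It uses two known devices. The first is an observation that makes the sources conditionally independent, as in \cite{Ozarow,WA,WCW}. The second is an extra copy of one source, in the spirit of the copy argument of Zhang and Yeung \cite{ZY}.

Section \ref{sec:prelim} sets up the problem. Section \ref{sec:ent} defines the entropies used in the converse, and Section \ref{sec:prop} gives the inequalities that they satisfy. Section \ref{sec:dsc} derives the rate bounds, and Section \ref{sec:concl} lists what remains open. The lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Logarithms are natural, and $[1:L]=\{1,\dots,L\}$. The all-ones vector is $\one$, the $i$th unit vector is $\be_i$, and $\bv\sq=\bv\bv^T$. The positive semidefinite order is written $\preceq$. A set in a subscript selects a subvector or a principal submatrix, and $-i$ stands for $[1:L]\setminus\{i\}$. Gaussian variables have zero mean unless stated otherwise. For a jointly Gaussian family, a superscript $n$ denotes $n$ independent drawings of the whole family.

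\subsection{Definitions}
Let $L\geq2$, and let $X=(X_1,\dots,X_L)$ be Gaussian with positive definite covariance matrix $\Sigma$. Let $Z=\sum_i c_iX_i$ have variance $\sigma^2>0$. Define $\rho\geq0$ by
\[
1-\rho^2=\min_i\ \Var(Z|X_{-i})/\sigma^2 .
\]

\begin{definition}
An $(n,\Theta_1,\dots,\Theta_L)$-code has encoders $f_i:\RR^n\to[1:\Theta_i]$ and a decoder $g$ with values in $\RR^n$. Its messages are $M_i=f_i(X_i^n)$, and we write $M=(M_1,\dots,M_L)$. Its distortion is $\EE\|Z^n-g(M)\|^2/(n\sigma^2)$.
\end{definition}

\begin{definition}
For $0<d<1$, the rate region $\mathcal R(d)$ is the closure of the set of tuples $(R_1,\dots,R_L)$ for which some code has distortion at most $d$ and $\frac1n\log\Theta_i\leq R_i$ for all $i$.
\end{definition}

\begin{lem}[\cite{KP}]\label{lem:KP}
Every tuple that satisfies \eqref{eq:lattice} belongs to $\mathcal R(d)$.
\end{lem}

In the scheme of \cite{KP}, encoder $i$ uses a dithered lattice quantizer with error variance $q_i$. It reduces the result modulo a common coarse lattice of second moment $\sigma^2+q$, where $q=\sum_iq_i$. This gives $R_i=\frac12\log\frac{\sigma^2+q}{q_i}$ and $d=\frac{q}{\sigma^2+q}$.

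\section{Message Entropies}\label{sec:ent}
Fix a code with distortion at most $d$, and a probability vector $(\mu_1,\dots,\mu_L)$ that satisfies \eqref{eq:hyp}. Put
\[
\mu_*=\min_i\mu_i,\qquad Q=\diag(\mu_1,\dots,\mu_L),\qquad \epsilon=\big(\rho+\sqrt{(L-1)d}\big)^2,\qquad \kappa=\frac{\epsilon}{1-\epsilon}.
\]
Since $L\mu_*\leq1$ and $L\leq2(L-1)$, condition \eqref{eq:hyp} gives
\begin{equation}\label{eq:small}
\epsilon\leq\frac1{36},\qquad \kappa\leq\frac{L\mu_*}{35(L-1)}\leq\frac1{35(L-1)},\qquad d\leq\frac{\epsilon}{L-1}\leq\frac{\mu_*}{9L}.
\end{equation}
We first scale the sources so that the decoder output has the same second moments as in the lattice scheme with $q_i=\mu_i$.

\begin{lem}[Normalization]\label{lem:norm}
The sources can be multiplied by nonzero constants so that the following hold. Some function $W^n$ of $M$ satisfies
\begin{equation}\label{eq:W}
W^n=\sum_iX_i^n+N^n,\qquad \EE\|N^n\|^2=n,\qquad \EE\langle N^n,X_i^n\rangle=0\ \text{ for all } i.
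\end{equation}
Moreover, if $\Sigma$ now denotes the covariance of the scaled sources, $\Omega=\Sigma+Q$ and $b=\one^T\Omega\one$, then
\begin{equation}\label{eq:b}
b\geq\frac1d\geq\frac{9L}{\mu_*}\geq 9L^2,\qquad (\Omega^{-1})_{ii}\leq\frac{1+\kappa}{b}\ \text{ for all } i.
\end{equation}
\end{lem}
\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

From now on the sources are scaled in this way. The messages are unchanged.

\begin{definition}\label{def:H}
A matrix $\Gamma$ is admissible if $Q\preceq\Gamma\preceq\Omega$. For such a matrix write $X=A+C$, where $A$ and $C$ are independent Gaussian vectors with covariances $\Omega-\Gamma$ and $\Gamma-Q$. For $J,J'\subseteq[1:L]$ define
\[
H_\Gamma(M_J|M_{J'})=\tfrac1nH(M_J|M_{J'},A^n).
\]
The same definition applies to a subvector of $X$, with the corresponding submatrices of $Q$ and $\Omega$.
\end{definition}

Thus $H_\Omega$ is the normalized entropy without side information.

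\begin{lem}\label{lem:basic}
For admissible matrices the following hold.
\begin{enumerate}
\item $H_\Gamma(M_J)$ depends on $\Gamma$ and $\Omega$ only through $\Gamma_J$ and $\Omega_J$. In its definition, $A$ may be replaced by any $B$ that is jointly Gaussian with $X$ and has $\Cov(X|B)=\Gamma-Q$.
\item If $\Gamma'\preceq\Gamma$, then $H_{\Gamma'}(M_J|M_{J'})\leq H_\Gamma(M_J|M_{J'})$.
\item If $\Gamma$ is diagonal, then $H_\Gamma(M_J)=\sum_{k\in J}H_{\Gamma_{kk}}(M_k)$.
\item If $\Gamma'\preceq\Gamma$, the entropy of $M_J$ is concave along the segment from $\Gamma'$ to $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

\begin{definition}[Aligned Matrices]
Let $P$ be a positive definite matrix indexed by $-i$, and let $\tau>0$. Then $\Psi_i(P,\tau)$ is the covariance matrix of a vector $U$ such that $U_{-i}$ has covariance $P$, and $\one^TU$ has variance $\tau$ and is uncorrelated with $U_{-i}$.
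\end{definition}

Equivalently, $\Psi=\Psi_i(P,\tau)$ is the symmetric matrix with $\Psi_{-i}=P$ and $\Psi\one=\tau\be_i$. It increases with $P$ and with $\tau$, and
\begin{equation}\label{eq:inv}
\det\Psi=\tau\det P,\qquad \bu^T\Psi^{-1}\bu=\bu_{-i}^TP^{-1}\bu_{-i}+(\one^T\bu)^2/\tau .
\end{equation}

\begin{remark}
The following picture motivates the definitions and is not used in the proofs. In the lattice scheme, the quantized sources behave like $U=X+\mathcal N(0,Q)$, and $\Gamma$ is the covariance of $U$ given $A$. Given $M_{-i}$, the message $M_i$ carries the same information as $\one^TU$. At an aligned matrix, its conditional entropy is therefore $\frac12\log(\tau/\mu_i)$ for every $P$. The next section bounds this entropy from both sides for an arbitrary code.
\end{remark}

\section{Properties of Message Entropies}\label{sec:prop}
The first inequality says that the messages resolve the sum under all side information.

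\begin{lem}[Decoding]\label{lem:dec}
If $\Gamma'\preceq\Gamma$ are admissible, then
\[
H_\Gamma(M)-H_{\Gamma'}(M)\geq\frac12\log\frac{\one^T\Gamma\one}{\one^T\Gamma'\one}.
\]
\end{lem}
\begin{proof}
Write $X=A+B+C$ with independent Gaussian terms of covariances $\Omega-\Gamma$, $\Gamma-\Gamma'$ and $\Gamma'-Q$. The left-hand side equals $\frac1nI(M,A^n;B^n)$. Each of $A,B,C$ is a linear function of $X$ plus noise independent of $X^n$. By \eqref{eq:W}, each of them is therefore uncorrelated with $N^n$, on average over time. From $(M,A^n)$ one can compute
\[
W^n-\one^TA^n=\one^TB^n+(\one^TC^n+N^n).
\]
The first term is IID Gaussian with power $\one^T(\Gamma-\Gamma')\one$. The second is uncorrelated with it and has power $\one^T(\Gamma'-Q)\one+1=\one^T\Gamma'\one$. Estimating the first term linearly, and bounding the entropy of the error by that of a Gaussian, proves the lemma.
\end{proof}

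The next lemma is the source of the excess over the cut-set bound.

\begin{lem}[Quantization]\label{lem:quant}
There are real numbers $\xi_1,\dots,\xi_L$ with $\sum_i\mu_i\xi_i\geq0$ such that the following holds with
\[
\ell_i(\tau)=\frac12\log\frac{\tau}{\mu_i}+\xi_i .
\]
If $P\succeq2Q_{-i}$ and $\tau\geq2L$, then $\Psi=\Psi_i(P,\tau)\succeq Q$. If in addition $\Psi\preceq\Omega$, then $H_\Psi(M_i|M_{-i})\geq\ell_i(\tau)$.
\end{lem}
\begin{proof}
See Appendix \ref{app:quant}.
\end{proof}

If we could take $\tau=b$ in Lemma \ref{lem:quant}, the converse would follow at once. An admissible matrix of this kind exists only when $\one^TU$ is exactly uncorrelated with $U_{-i}$ under $\Omega$. Otherwise $M_{-i}$ may carry information about the sum, and a code may try to profit from it. To measure this, put $t=7b/4$ and $\gamma_0=7(L-1)\kappa\leq1/5$, and define
\begin{equation}\label{eq:defs}
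x_i=H_\Omega(M_i)-\ell_i(b),\qquad F_i=H_\Omega(M_i)-H_t(M_i),\qquad \phi_i=\frac{\kappa}{1-\gamma_0}\sum_{k\neq i}F_k .
\end{equation}
Here $x_i$ is the excess rate of encoder $i$. The number $F_i\geq0$ is the information that $M_i$ gives about the coarse location of $X_i^n$. The first statement below shows that it is well defined.

\begin{lem}\label{lem:upper}
For every $i$ we have $3Q_{-i}\preceq tI\preceq\gamma_0\Omega_{-i}\preceq(1-16\kappa)\Omega_{-i}$. Moreover:
\begin{enumerate}
\item $H_\Omega(M_{-i})-H_{(1-c\kappa)\Omega_{-i}}(M_{-i})\leq c\,\phi_i$ for $0\leq c\leq16$.
\item If $\Psi=\Psi_i(P,\theta b)$ is admissible and $\theta\leq3/4$, then $H_\Psi(M_i|M_{-i})\leq\ell_i(\theta b)+x_i+\phi_i/(1-\theta)$.
\item $x_i\geq-2\phi_i$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

By the last statement, location information saves at most a small multiple of itself. The final lemma shows that it costs a fixed multiple of itself.

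\begin{lem}[Binning]\label{lem:bin}
For all $i\neq j$,
\[
F_i\leq3x_i+x_j+22\phi_i+4\phi_j .
\]
\end{lem}
\begin{proof}[Outline of the proof]
We need a lower bound on $H_t(M_i)$, where $t>b$. One aligned matrix cannot reach a variance above $b$, but two consecutive steps of variance $3b/4$ can. We therefore add a second copy $X_0$ of source $i$, and pass from $X_0$ to $X_j$ and then from $X_j$ to $X_i$. By Lemmas \ref{lem:quant} and \ref{lem:upper}, the entropy of each step hardly depends on how well the starting point is known. We may thus replace a well-known starting point by an almost unknown one. The pair $(X_0,X_i)$ then has enough uncertainty to be compared with a configuration in which the sum has its full variance $b$, and Lemma \ref{lem:dec} applies there. Appendix \ref{app:bin} contains the full proof.
\end{proof}

\section{Distributed Source Coding}\label{sec:dsc}
\subsection{The Exact Rates}
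\begin{theorem}\label{thm:main}
Let $(\mu_1,\dots,\mu_L)$ be a probability vector that satisfies \eqref{eq:hyp}. Then
\begin{equation}\label{eq:main}
\min_{(R_1,\dots,R_L)\in\mathcal R(d)}\ \sum_{i=1}^L\mu_iR_i=\frac12\sum_{i=1}^L\mu_i\log\frac1{\mu_id}.
\end{equation}
Consequently, if \eqref{eq:hyp} holds for $\mu_i=e^{-2R_i}/\sum_ke^{-2R_k}$, then $(R_1,\dots,R_L)\in\mathcal R(d)$ if and only if $\sum_ie^{-2R_i}\leq d$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:KP}, the rates $R_i=\frac12\log\frac1{\mu_id}$ are achievable. For the converse, take any code with distortion at most $d$, and let $F=\sum_iF_i\geq0$. Sum Lemma \ref{lem:bin} over $i$, with $j=i+1$ modulo $L$. Since $\sum_i\phi_i=(L-1)\kappa F/(1-\gamma_0)$, we get
\[
4\sum_ix_i\geq F-26\sum_i\phi_i=\frac{1-33(L-1)\kappa}{1-\gamma_0}\,F .
\]
Lemma \ref{lem:upper} also gives $x_i\geq-2\kappa F/(1-\gamma_0)$. Hence
\begin{align*}
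\sum_i\mu_ix_i&=\mu_*\sum_ix_i+\sum_i(\mu_i-\mu_*)x_i\\
&\geq\frac{F}{4(1-\gamma_0)}\Big(\mu_*-\kappa\big[33(L-1)\mu_*+8(1-L\mu_*)\big]\Big).
\end{align*}
The square bracket is a convex combination of $33(L-1)/L$ and $8$, so it is at most $33(L-1)/L$. By \eqref{eq:small}, the right-hand side is nonnegative. Using $\sum_i\mu_i\xi_i\geq0$ and $b\geq1/d$, we obtain
\[
\sum_i\frac{\mu_i}{n}\log\Theta_i\geq\sum_i\mu_iH_\Omega(M_i)=\sum_i\mu_i\Big(x_i+\xi_i+\frac12\log\frac b{\mu_i}\Big)\geq\frac12\sum_i\mu_i\log\frac1{\mu_id}.
\]
This proves \eqref{eq:main}. For the last statement, put $S=\sum_ke^{-2R_k}$. Then $R_i=\frac12\log\frac1{\mu_iS}$, so \eqref{eq:main} forces $S\leq d$ for an achievable tuple.
\end{proof}

Equal weights give the sum-rate.

\begin{corollary}\label{cor:sum}
If $\rho+\sqrt{(L-1)d}\leq1/(6\sqrt{L-1})$, then the minimum sum-rate is $\frac L2\log\frac Ld$.
\end{corollary}

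The hypothesis can be met for every $L$. For instance, let $X_i=G_i-\frac1L\sum_kG_k+Z/L$, where the $G_i$ are IID Gaussian and independent of $Z$. Then $Z=\sum_iX_i$, and $\rho\to0$ as the variance of the $G_i$ grows.

\begin{remark}
A restriction on the weights is to be expected. The following standard calculation, in the manner of \cite{AH,Wagner}, is not used in any proof. Let encoder $i$ first send a quantization of $X_i$ at a small rate $\eta$. Let the decoder subtract the resulting estimate of $Z$ before it reduces modulo the coarse lattice. If $X_i$ and $Z$ have correlation $\varrho$, this replaces $\sigma^2$ by $\sigma^2(1-\varrho^2(1-e^{-2\eta}))$. The weighted sum-rate changes by $(\mu_i-\varrho^2)\eta+O(\eta^2)$, which is a gain when $\mu_i<\varrho^2$. For the difference of two sources of equal variance, $\varrho^2=\rho^2$, while \eqref{eq:hyp} becomes $\mu_i\geq18\rho^2$ as $d\to0$.
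\end{remark}

\subsection{An Outer Bound for All Rates}
\begin{theorem}\label{thm:outer}
Suppose $\rho<1$, and let $d'=d/(1-\rho^2)$. Every tuple in $\mathcal R(d)$ satisfies
\[
\sum_{i=1}^Le^{-2R_i}\leq d'\big(1+(L-1)d'\big).
\]
Hence it satisfies \eqref{eq:lattice} after $\frac12\log\frac{1+(L-1)d'}{1-\rho^2}$ is added to each rate.
\end{theorem}
\begin{proof}
This proof does not use \eqref{eq:hyp} or Lemma \ref{lem:norm}. Since $\rho<1$, no $c_i$ is zero, so we may scale the sources to have $Z=\sum_iX_i$. Let $v=(1-\rho^2)\sigma^2$. Then $v\leq\Var(X_i|X_{-i})$, which means that $v\be_i\sq\preceq\Sigma$. Averaging over $i$ gives $(v/L)I\preceq\Sigma$.

Take a code with distortion at most $d$. Let $D_i(w)$ be the per-letter minimum mean squared error of $X_i^n$, given $M_i$ and Gaussian side information that leaves $X_i$ with variance $w$. Write $X=A+C$ with independent Gaussian terms, and reveal $A^n$ to the decoder. If $\Cov(C)=v\be_i\sq$, the decoder knows $X_{-i}^n$, so $D_i(v)\leq d\sigma^2$. If $\Cov(C)=(v/L)I$, the sources are independent given $(A^n,M)$, so $\sum_iD_i(v/L)\leq d\sigma^2$.

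Use the first decomposition, and let $O$ be $X_i$ plus independent Gaussian noise of variance $v/(L-1)$. Then $\Var(X_i|A,O)=v/L$, and
\begin{align*}
\log\Theta_i&\geq I(X_i^n;M_i|A^n)=h(X_i^n|A^n)-h(X_i^n|M_i,A^n,O^n)-I(X_i^n;O^n|M_i,A^n)\\
&\geq\frac n2\log\frac{v}{D_i(v/L)}-\frac n2\log\Big(1+\frac{(L-1)D_i(v)}{v}\Big).
\end{align*}
Thus $e^{-2R_i}\leq(1+(L-1)d')D_i(v/L)/v$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{An Example}
\begin{example}\label{ex:diff}
Let $X_1,X_2$ have unit variance and correlation $r$, and let $Z=X_1-X_2$. Then $\rho^2=(1-r)/2$. By Corollary \ref{cor:sum}, the minimum sum-rate is $\log(2/d)$ whenever $\sqrt{(1-r)/2}+\sqrt d\leq1/6$. This covers every $r>17/18$ at all sufficiently small distortions. Table \ref{tab:diff} compares the bounds for $r=0.99$ and $d=1/128$.

\begin{table}[h]
\caption{Sum-rates in bits for Example \ref{ex:diff}, with $r=0.99$ and $d=1/128$.}\label{tab:diff}
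\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Scheme or bound & Type & Sum-rate\\\hline
Berger-Tung, Gaussian test channels & achievable & $10.81$\\\hline
Lattice codes \cite{KP} & achievable & $8$\\\hline
Theorem \ref{thm:main} & converse & $8$\\\hline
Theorem \ref{thm:outer} & converse & $7.98$\\\hline
Cut-set bound & converse & $6.99$\\\hline
\end{tabular}
\end{center}
\end{table}
\end{example}

\section{Conclusion}\label{sec:concl}
Under condition \eqref{eq:hyp}, the lattice region of Krithivasan and Pradhan is the exact rate region of the Gaussian K\"orner-Marton problem, for any number of encoders. The excess over the cut-set bound is therefore a property of the problem. The constant $36$ was not optimized. The exact region is not determined here for very unequal rates, for large distortions, or for functions that are strongly correlated with $L-1$ of the sources. The proof uses Gaussian decompositions throughout, so it does not settle the finite-alphabet problem of \cite{HSP}.

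\appendices
\section{Proofs of Lemmas \ref{lem:norm} and \ref{lem:basic}}\label{app:basic}
\subsection{Proof of Lemma \ref{lem:norm}}
Give random vectors in $\RR^n$ the inner product $\frac1n\EE\langle\cdot,\cdot\rangle$, with norm $|\cdot|$, and let $\hat Z=g(M)$. Since the distortion is at most $d<1$, we have $\hat Z\neq0$, and the sine of the angle between $\hat Z$ and $Z^n$ is at most $\sqrt d$. Project $\hat Z$ onto the span of $X_1^n,\dots,X_L^n$ to get
\[
\hat Z=\sum_i\beta_iX_i^n+\tilde N,\qquad |\tilde N|^2\leq d\,|\hat Z|^2 .
\]
Here $\tilde N\neq0$, because $\hat Z$ is nonzero and takes finitely many values.

A linear combination of the $X_k^n$ with $k\neq i$ has correlation at most $\rho$ with $Z^n$. Hence it has correlation at most $\rho+\sqrt d\leq1/6$ with $\hat Z$. On the other hand, $\sum_k\beta_kX_k^n$ has correlation at least $\sqrt{1-d}>1/6$ with $\hat Z$. So no $\beta_i$ is zero. Multiply $X_i$ by $\beta_i/|\tilde N|$, and put $W^n=\hat Z/|\tilde N|$. Then \eqref{eq:W} holds, and $b=\one^T\Sigma\one+1=|W^n|^2\geq1/d$. The other lower bounds on $b$ follow from \eqref{eq:small}.

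Let $U$ be $X$ plus independent $\mathcal N(0,Q)$ noise, so that $\Cov(U)=\Omega$. The pair $(X,\one^TU)$ has the same second moments as $(X^n,W^n)$. So the sine of the angle between $\one^TU$ and $Z$ is at most $\sqrt d$. A linear combination of $U_{-i}$ has correlation at most $\rho$ with $Z$, and hence at most $\rho+\sqrt d\leq\sqrt\epsilon$ with $\one^TU$. Therefore
\[
1/(\Omega^{-1})_{ii}=\Var(U_i|U_{-i})=\Var(\one^TU|U_{-i})\geq(1-\epsilon)b=b/(1+\kappa).
\]

\subsection{Proof of Lemma \ref{lem:basic}}
Given $B$, the vector $X_J$ is Gaussian with covariance $\Gamma_J-Q_J$. Its conditional mean has distribution $\mathcal N(0,\Omega_J-\Gamma_J)$. This proves 1).

For 2), write $X=A+B+C$ with independent terms of covariances $\Omega-\Gamma$, $\Gamma-\Gamma'$ and $\Gamma'-Q$. Passing from $\Gamma$ to $\Gamma'$ adds $B^n$ to the conditioning.

Statement 3) holds because the sources are then independent given $A^n$.

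For 4), split $B=B_1+B_2$ into two IID parts. By independence and symmetry,
\[
I(M_J;B_2^n|A^n,B_1^n)\geq I(M_J;B_2^n|A^n)=I(M_J;B_1^n|A^n).
\]
This is midpoint concavity, and it holds on every subsegment. A bounded midpoint-concave function is concave.

\section{Proof of Lemma \ref{lem:quant}}\label{app:quant}
We use the following known fact. It is the decay of relative entropy along the Ornstein-Uhlenbeck semigroup, which is equivalent to the Gaussian logarithmic Sobolev inequality.

\begin{lem}[\cite{Gross}]\label{lem:sdpi}
Let $G$ be Gaussian in $\RR^n$ with any mean and with covariance $vI$. Let $O$ be $G$ plus independent white Gaussian noise, and let $\Cov(G|O)=v'I$. If another input $G'$ produces the output $O'$ over the same channel, then
\[
D(P_{O'}\|P_O)\leq(1-v'/v)\,D(P_{G'}\|P_G).
\]
\end{lem}

\subsection{Conditionally Independent Sources}
By \eqref{eq:b}, $\tr(\Omega^{-1}Q)\leq(1+\kappa)/b\leq2/b$. Hence $\frac b2Q$ is admissible. Put $a=b/2-1$ and $\delta=a/(a+1)$. Write $X=A+C$ as in Definition \ref{def:H}, with $\Cov(C)=aQ$, and let $V=(A^n,M)$. The sources are independent given $A^n$, and so they are independent given $V$. Define
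\[
m_k=\EE[X_k^n|V],\qquad D_k=\tfrac1n\EE\|X_k^n-m_k\|^2,\qquad \lambda_k=\frac{\delta\mu_k-D_k}{2\delta^2\mu_k}.
\]
By conditional independence, $\sum_kD_k$ is the minimum mean squared error of $\one^TC^n$ given $V$. From $V$ one can compute $W^n-\one^TA^n=\one^TC^n+N^n$. As in Lemma \ref{lem:dec}, these two terms are uncorrelated, with powers $a$ and $1$. So $\sum_kD_k\leq\delta$, that is,
\begin{equation}\label{eq:lambda}
\bar\lambda\triangleq\sum_k\mu_k\lambda_k\geq0 .
\end{equation}

\subsection{Comparison with a Gaussian Law}
Let $Q\prec\Gamma\preceq\frac b2Q$, and put $K=(\Gamma-Q)^{-1}-(aQ)^{-1}\succeq0$. Let $O=KX+K^{1/2}\Xi$, where $\Xi$ is an independent standard Gaussian vector. Then $\Cov(X|A,O)=\Gamma-Q$, and so
\begin{equation}\label{eq:h}
\tfrac1nh(X^n|V,O^n)=\tfrac12\log\det\big(2\pi e(\Gamma-Q)\big)-H_\Gamma(M).
\end{equation}

Define a reference law $P^*$ as follows. Given $V$, the $X_k^n$ are independent with distributions $\mathcal N(m_k,\delta\mu_kI)$. The channel from $X$ to $O$ is unchanged. Let
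\[
\cE(\Gamma)=\tfrac1n\,\EE\,D\big(P_{X^n|V,O^n}\,\big\|\,P^*_{X^n|V,O^n}\big),
\]
where the expectation is taken under the true law. Under $P^*$ and given $(V,O^n)$, the letters of $X^n$ are independent and Gaussian with covariance
\[
\Delta=\big((\delta Q)^{-1}+K\big)^{-1}=\big(Q^{-1}+(\Gamma-Q)^{-1}\big)^{-1}=Q-Q\Gamma^{-1}Q .
\]
At each time, $X$ minus its conditional mean under $P^*$ equals $\Delta(\delta Q)^{-1}(X-m)-\Delta K^{1/2}\Xi$. Under the true law, the second moment matrix of this residual, averaged over time, is
\[
\Delta+\Delta(\delta Q)^{-1}\big(\diag(D_1,\dots,D_L)-\delta Q\big)(\delta Q)^{-1}\Delta .
\]
The per-letter cross-entropy is therefore $\frac12\log\det(2\pi e\Delta)-\sum_k\lambda_k\Delta_{kk}/\mu_k$. Subtract \eqref{eq:h}, and use $\det\Delta=\det Q\det(\Gamma-Q)/\det\Gamma$. The result is
\begin{equation}\label{eq:E}
H_\Gamma(M)=\frac12\log\frac{\det\Gamma}{\det Q}+\sum_k\lambda_k\big(1-\mu_k(\Gamma^{-1})_{kk}\big)+\cE(\Gamma).
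\end{equation}

If $\Gamma$ is diagonal, both conditional laws are products over the sources. In that case $\cE(\Gamma)=\sum_k\cE_k(\Gamma_{kk})$ with $\cE_k\geq0$, and the same calculation for one source gives
\begin{equation}\label{eq:Ek}
H_w(M_k)=\frac12\log\frac w{\mu_k}+\lambda_k\Big(1-\frac{\mu_k}w\Big)+\cE_k(w).
\end{equation}

Decreasing $\Gamma$ increases $K$, which amounts to adding an observation with independent noise. By the chain rule, $\cE$ then decreases by the normalized conditional relative entropy of the new observation. Hence $\cE$ is nondecreasing in $\Gamma$. For one source, the reference posterior variance is $\mu_k(1-\mu_k/w)$. When $w$ goes from $2\mu_k$ to $w_k=2\mu_k/(1+\mu_k)>\mu_k$, this variance is multiplied by $1-\mu_k$. So Lemma \ref{lem:sdpi}, applied conditionally on $(V,O^n)$, yields
\begin{equation}\label{eq:sdpi}
\cE_k(w_k)\geq(1-\mu_k)\,\cE_k(2\mu_k).
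\end{equation}

\subsection{The Smallest Aligned Matrix}
Let $\Psi^0_i=\Psi_i(2Q_{-i},2L)$. By \eqref{eq:inv} and the inequality $(\one^T\bu)^2\leq L\|\bu\|^2$, the matrix $\Psi_i^0$ dominates the diagonal matrix with entry $2\mu_i$ at $i$ and entry $w_k$ at each $k\neq i$. In particular $\Psi_i^0\succ Q$. Also $\Psi_i^0\preceq\frac b2Q$, because \eqref{eq:b} gives
\[
\tr(Q^{-1}\Psi_i^0)=2L-4+\frac{2L+2}{\mu_i}\leq\frac{4L}{\mu_*}\leq\frac b2 .
\]

Define $\xi_i=H_{\Psi_i^0}(M_i|M_{-i})-\frac12\log(2L/\mu_i)$, and write $\cE_k$ for $\cE_k(2\mu_k)$. We apply \eqref{eq:E} and \eqref{eq:inv} to $H_{\Psi_i^0}(M)$, and \eqref{eq:Ek} to $H_{\Psi_i^0}(M_{-i})=\sum_{k\neq i}H_{2\mu_k}(M_k)$. This gives
\[
\xi_i=\lambda_i-\frac{\bar\lambda}{2L}+\cE(\Psi_i^0)-\sum_{k\neq i}\cE_k
\ \geq\ \lambda_i-\frac{\bar\lambda}{2L}+\cE_i-\sum_{k}\mu_k\cE_k .
\]
The inequality uses the monotonicity of $\cE$, the bound \eqref{eq:sdpi}, and $\cE_i\geq0$. When we average with the weights $\mu_i$, the relative entropies cancel. By \eqref{eq:lambda}, $\sum_i\mu_i\xi_i\geq(1-\frac1{2L})\bar\lambda\geq0$.

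Finally, let $P\succeq2Q_{-i}$ and $\tau\geq2L$. Then $\Psi_i(P,\tau)\succeq\Psi_i(P,2L)\succeq\Psi_i^0\succ Q$. Suppose that $\Psi_i(P,\tau)\preceq\Omega$. Passing from $\Psi_i^0$ to $\Psi_i(P,2L)$ does not decrease the entropy of $M_i$ given $M_{-i}$, by Lemma \ref{lem:basic}. Passing on to $\Psi_i(P,\tau)$ leaves the entropy of $M_{-i}$ unchanged. By Lemma \ref{lem:dec}, it raises the entropy of $M$ by at least $\frac12\log(\tau/2L)$. Hence $H_{\Psi_i(P,\tau)}(M_i|M_{-i})\geq\ell_i(\tau)$.

\section{Proof of Lemma \ref{lem:upper}}\label{app:upper}
Fix $i$. For $\bu\in\RR^L$ use the coordinates
\[
\by=\Omega_{-i}^{-1/2}\bu_{-i},\qquad s=\one^T\bu/\sqrt b,
\]
and transform all matrices as covariance matrices. For some vector $\bp$, we then have
\[
\Omega=\begin{pmatrix}I&\bp\\ \bp^T&1\end{pmatrix},\qquad \Psi_i(\gamma\Omega_{-i},\theta b)=\begin{pmatrix}\gamma I&0\\0&\theta\end{pmatrix}.
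\]
The vector $\sqrt b\,\be_k$ has coordinates $(\by_k,1)$, where $\by_i=0$. Block inversion gives
\[
b(\Omega^{-1})_{kk}=1+(\by_k-\bp)^T(I-\bp\sq)^{-1}(\by_k-\bp).
\]
By \eqref{eq:b}, it follows that for all $k,l\in[1:L]$,
\begin{equation}\label{eq:geom}
\|\by_k-\bp\|^2\leq\kappa,\qquad\|\bp\|^2\leq\kappa,\qquad\|\by_k\|^2\leq4\kappa,\qquad\|\by_k-\by_l\|^2\leq4\kappa .
\end{equation}
Since $b\,\Omega_{-i}^{-1}=\sum_{k\neq i}\by_k\sq\preceq4(L-1)\kappa I$, we have $tI\preceq\gamma_0\Omega_{-i}$. The other two matrix inequalities in the lemma hold because $t\geq3$ and $\gamma_0\leq1/5\leq1-16\kappa$.

1) By Lemma \ref{lem:basic},
\[
H_\Omega(M_{-i})-H_{\gamma_0\Omega_{-i}}(M_{-i})\leq\sum_{k\neq i}H_\Omega(M_k)-\sum_{k\neq i}H_t(M_k)=\sum_{k\neq i}F_k .
\]
The function $\gamma\mapsto H_{\gamma\Omega_{-i}}(M_{-i})$ is concave on $[\gamma_0,1]$. Evaluating it at $\gamma=1-c\kappa$ proves the statement.

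2) By the Schur complement criterion, $\Psi_i(P,\theta b)\preceq\Omega$ if and only if $P\preceq\hat P$, where
\[
\hat P=\Omega_{-i}^{1/2}\Big(I-\frac{\bp\sq}{1-\theta}\Big)\Omega_{-i}^{1/2}\succeq\Big(1-\frac{\kappa}{1-\theta}\Big)\Omega_{-i}.
\]
Put $\hat\Psi=\Psi_i(\hat P,\theta b)$. Monotonicity, Lemma \ref{lem:dec} and statement 1) give
\begin{align*}
H_\Psi(M_i|M_{-i})&\leq H_{\hat\Psi}(M)-H_{\hat P}(M_{-i})\\
&\leq H_\Omega(M)+\tfrac12\log\theta-H_\Omega(M_{-i})+\frac{\phi_i}{1-\theta}.
\end{align*}
It remains to note that $H_\Omega(M)-H_\Omega(M_{-i})\leq H_\Omega(M_i)=\ell_i(b)+x_i$.

3) Take $\theta=1/2$ and $P=\hat P\succeq2Q_{-i}$. Since $b/2\geq2L$, Lemma \ref{lem:quant} applies. Comparing it with statement 2) gives $0\leq x_i+2\phi_i$.

\section{Proof of Lemma \ref{lem:bin}}\label{app:bin}
\subsection{A Second Copy of Source $i$}
We keep the vectors $\bp$ and $\by_k$ of Appendix \ref{app:upper}. Add a coordinate $0$ with weight $\mu_0=\mu_i$, and let $\bar Q=\diag(\mu_0,\dots,\mu_L)$. The symbol $-i$ still means $[1:L]\setminus\{i\}$. On $\RR^{L+1}$ use the coordinates $(\by,s_0,s_i)$, where
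\[
\by=\Omega_{-i}^{-1/2}\bu_{-i},\qquad s_0=\frac{u_0+\one^T\bu_{-i}}{\sqrt b},\qquad s_i=\frac{u_i+\one^T\bu_{-i}}{\sqrt b}.
\]
To \emph{delete} $k$ from a matrix means to remove the original coordinate $u_k$. When $i$ is deleted, coordinate $0$ takes its place. In the new coordinates define
\begin{align*}
\bar\Omega&=\begin{pmatrix}I&\bp&\bp\\ \bp^T&1&0\\ \bp^T&0&1\end{pmatrix},\\
\Gamma_m&=\diag(B_m,0,0)+\tfrac34(\by_j,1,0)\sq+\tfrac34(0,0,1)\sq,\qquad m=1,2,\\
\Gamma_3&=\diag\big((1-15\kappa)I,0,0\big)+(\bp,0,1)\sq+\tfrac16(0,1,0)\sq,
\end{align*}
where
\[
B_1=\frac3b\sum_{k\in[1:L]\setminus\{j\}}\mu_k(\by_k-\by_j)\sq,\qquad B_2=(1-8\kappa)I .
\]
Deleting either $0$ or $i$ from $\bar\Omega$ leaves $\Omega$.

\begin{claim}\label{cl:order}
We have $\Gamma_1\preceq\Gamma_2\preceq\bar\Omega$ and $\Gamma_3\preceq\bar\Omega$. After $j$ is deleted, we also have $\Gamma_3\preceq\Gamma_2$.
\end{claim}
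\begin{proof}
We use \eqref{eq:geom} throughout. First, $B_1\preceq(12\kappa/b)I\preceq B_2$.

The lower right block of $\bar\Omega-\Gamma_2$ is $\diag(\frac14,\frac14)$. Its Schur complement is
\[
8\kappa I-\tfrac34\by_j\sq-4(\bp-\tfrac34\by_j)\sq-4\bp\sq=8\kappa I-3(\by_j-\bp)\sq-5\bp\sq\succeq0 .
\]

The last row and column of $\bar\Omega-\Gamma_3$ vanish. The Schur complement of its diagonal entry $\frac56$ is $15\kappa I-\frac{11}5\bp\sq\succeq0$.

The linear map $(\by,s_0,s_i)\mapsto(\by-s_0\by_j,\ s_i-s_0)$ has kernel spanned by $(\by_j,1,1)$, which is the vector $\sqrt b\,\be_j$. So it provides coordinates on the space with $j$ deleted. In these coordinates $\Gamma_2-\Gamma_3$ becomes
\[
\diag\big(7\kappa I,\tfrac32\big)-(\bp,1)\sq-\tfrac16(\by_j,1)\sq .
\]
The last diagonal entry is $\frac13$, and its Schur complement is
\[
7\kappa I-\bp\sq-\tfrac16\by_j\sq-3(\bp+\tfrac16\by_j)\sq\succeq\big(7-1-\tfrac23-\tfrac{16}3\big)\kappa I=0 .\qedhere
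\]
\end{proof}

Next we record the submatrices that we need. By \eqref{eq:inv} and the inequality $(\one^T\bu)^2\leq\bu^TQ^{-1}\bu$, we have $\Psi_k(3Q_{-k},6)\succeq2Q$ for every $k$. By \eqref{eq:b}, $b/6\geq\max\{6,2L\}$.
\begin{enumerate}
\item[(a)] Deleting $i$ from $\Gamma_1$ or $\Gamma_2$ leaves $\diag(B_m,0)+\frac34(\by_j,1)\sq$. In the original coordinates, the first term annihilates $\one$ and the second is $\frac34b\,\be_j\sq$. So this matrix has the form $\Psi_j(\cdot,3b/4)$. For $\Gamma_1$ the first term is $3\sum_{k\neq j}\mu_k(\be_k-\be_j)\sq$, and the matrix is $\Psi_j(3Q_{-j},3b/4)\succeq2Q$.
\item[(b)] Deleting $0$ from $\Gamma_1$ or $\Gamma_2$ leaves a matrix of the form $\Psi_i(\cdot,3b/4)$.
\item[(c)] Deleting $i$ from $\Gamma_3$ leaves a matrix of the form $\Psi_i(\cdot,b/6)$.
\item[(d)] Deleting $0$ from $\Gamma_3$ leaves a matrix $\Gamma'$ with $\one^T\Gamma'\one=b$ and
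\[
\Gamma'\succeq\Psi'\triangleq\Psi_i\big((1-16\kappa)\Omega_{-i},\,b/6\big)\succeq2Q .
\]
The first inequality holds because the Schur complement of $\Gamma'-\Psi'$ is $\kappa I-\frac15\bp\sq$. The second follows from the matrix inequalities in Lemma \ref{lem:upper}.
\end{enumerate}

The next claim shows that $\bar\Omega\succeq\bar Q$. Let $(X_0,\dots,X_L)$ be Gaussian with covariance $\bar\Omega-\bar Q$, and put $M_0=f_i(X_0^n)$. Both $(X_i,X_{-i})$ and $(X_0,X_{-i})$ have the distribution of the source, so all the earlier lemmas apply to each of them. Definition \ref{def:H} and Lemma \ref{lem:basic} apply to the extended vector, with $\bar Q$ and $\bar\Omega$.

\begin{claim}\label{cl:twin}
We have $\Gamma_1\succeq\bar Q$ and $\Gamma_3\succeq\bar Q$. Moreover,
\[
H_{\Gamma_1}(M_i|M_0,M_{-i})\geq\ell_i(3b/4),\qquad H_{\Gamma_3}(M_0|M_i,M_{-i})\geq\ell_i(b/6).
\]
\end{claim}
\begin{proof}
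Let $(\Gamma,k,l,\tau)$ be $(\Gamma_1,i,0,3b/4)$ or $(\Gamma_3,0,i,b/6)$. Under $\Gamma$, the sum $u_k+\one^T\bu_{-i}$ has variance $\tau\geq2L$ and is uncorrelated with $(u_l,\bu_{-i})$. By (a) and (d), deleting $k$ leaves a matrix that dominates $2Q$. In particular $\Gamma_{ll}>\mu_i$.

Let $\bv$ be column $l$ of $\Gamma$ in the original coordinates, without its diagonal entry. Then $\one^T\bv=0$. Form a matrix $\Psi$ by deleting $l$ from $\Gamma$ and subtracting $\bv\sq/(\Gamma_{ll}-\mu_i)$. Then $\Psi\preceq\Omega$ and $\Psi\one=\tau\be_i$, so $\Psi=\Psi_i(P,\tau)$ with $P=\Psi_{-i}$. The matrix $P-Q_{-i}$ is a Schur complement of a matrix that dominates $Q$, so $P\succeq2Q_{-i}$. Lemma \ref{lem:quant} now gives $\Psi\succeq Q$. Since $\Psi-Q$ is the Schur complement of the positive $(l,l)$ entry of $\Gamma-\bar Q$, we conclude that $\Gamma\succeq\bar Q$. By Claim \ref{cl:order}, the extended vector exists.

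If $A$ is the side information for $\Gamma$, then $\Psi-Q$ is the covariance of $(X_k,X_{-i})$ given $(A,X_l)$. Replacing $M_l$ by $X_l^n$ in the conditioning cannot increase entropy. Hence $H_\Gamma(M_k|M_l,M_{-i})\geq H_\Psi(M_k|M_{-i})\geq\ell_i(\tau)$, by Lemmas \ref{lem:basic} and \ref{lem:quant}.
\end{proof}

Thus $\Gamma_1,\Gamma_2,\Gamma_3$ are all admissible. Let $J=[1:L]\setminus\{i,j\}$, and put
\[
T_m=H_{\Gamma_m}(M_i|M_0,M_J),\qquad m=1,2,3 .
\]

\subsection{Analysis of $T_1$}
We have $u_i=u_0+\sqrt b\,(s_i-s_0)$. Under $\Gamma_1$, the variables $u_0,s_0,s_i$ are uncorrelated, and $u_0$ has variance $3\mu_i$ by (a). So the $(i,i)$ entry of $\Gamma_1$ is $3\mu_i+3b/2\leq t$. Therefore
\begin{equation}\label{eq:T1}
T_1\leq H_t(M_i)=\ell_i(b)+x_i-F_i .
\end{equation}

\subsection{Analysis of $T_2$}
The entropy of $M_j$ given $(M_i,M_0,M_J)$ does not decrease from $\Gamma_1$ to $\Gamma_2$. Hence
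\[
T_2-T_1\leq H_{\Gamma_2}(M_i,M_j|M_0,M_J)-H_{\Gamma_1}(M_i,M_j|M_0,M_J).
\]
By (a), (b) and Lemma \ref{lem:upper} with $\theta=3/4$, the first term is at most
\[
H_{\Gamma_2}(M_j|M_0,M_J)+H_{\Gamma_2}(M_i|M_{-i})\leq\ell_j(\tfrac{3b}4)+x_j+4\phi_j+\ell_i(\tfrac{3b}4)+x_i+4\phi_i .
\]
By (a), Lemma \ref{lem:quant} and Claim \ref{cl:twin}, the second term is
\[
H_{\Gamma_1}(M_j|M_0,M_J)+H_{\Gamma_1}(M_i|M_0,M_{-i})\geq\ell_j(\tfrac{3b}4)+\ell_i(\tfrac{3b}4).
\]
It follows that
\begin{equation}\label{eq:T2}
T_2\leq T_1+x_i+x_j+4\phi_i+4\phi_j .
\end{equation}

\subsection{Analysis of $T_3$}
The quantities $T_m$ do not involve source $j$. So Claim \ref{cl:order} and Lemma \ref{lem:basic} give $T_2\geq T_3$. Adding $M_j$ to the conditioning, we get
\[
T_3\geq H_{\Gamma_3}(M_i|M_0,M_{-i})=H_{\Gamma_3}(M_i|M_{-i})-\big[H_{\Gamma_3}(M_0|M_{-i})-H_{\Gamma_3}(M_0|M_i,M_{-i})\big].
\]
By (c), Lemma \ref{lem:upper} with $\theta=1/6$, and Claim \ref{cl:twin}, the bracket is at most $x_i+2\phi_i$. For the first term, use (d) with Lemma \ref{lem:dec}, and then Lemmas \ref{lem:quant} and \ref{lem:upper}:
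\begin{align*}
H_{\Gamma_3}(M_i|M_{-i})&\geq H_{\Gamma'}(M)-H_\Omega(M_{-i})\\
&\geq\tfrac12\log6+H_{\Psi'}(M_i|M_{-i})+H_{\Psi'}(M_{-i})-H_\Omega(M_{-i})\\
&\geq\tfrac12\log6+\ell_i(b/6)-16\phi_i=\ell_i(b)-16\phi_i .
\end{align*}
Hence $T_2\geq\ell_i(b)-x_i-18\phi_i$. Combining this with \eqref{eq:T1} and \eqref{eq:T2} gives $F_i\leq3x_i+x_j+22\phi_i+4\phi_j$, which is Lemma \ref{lem:bin}.

\end{document}
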